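\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem*{orbit}{Orbit theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}

\title{A short proof of Wilking's duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilking proved that, in nonnegative sectional curvature, the dual of a singular Riemannian foliation is again a singular Riemannian foliation if its leaves are complete, and that in positive curvature it has only one leaf. We give a short proof of both statements in full generality. It uses no transversal Jacobi equation, no splitting theorem for Jacobi fields, no Rauch comparison, and no approximation of singular dual leaves by regular ones.
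\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected complete Riemannian manifold with $\sec\ge 0$, and $\F$ is a \emph{singular Riemannian foliation} of $M$. This is a partition into connected, complete, injectively immersed submanifolds, called leaves, such that
\begin{enumerate}
\item[(i)] the tangent spaces of the leaves are spanned by a family of smooth vector fields on $M$;
\item[(ii)] a geodesic perpendicular to the leaves at one time is so at all times.
\end{enumerate}
Vectors tangent to the leaves are \emph{vertical}, and vectors normal to them are \emph{horizontal}. The \emph{dual leaf} $L(p)$ is the set of points that can be joined to $p$ by a piecewise smooth horizontal curve. Dual leaves are immersed submanifolds (Lemma~\ref{orbits}). We prove Theorems 1 and 2 of Wilking \cite{W}.

\begin{mainthm}\label{A}
If $\sec>0$ and $\F\ne\{M\}$, then there is only one dual leaf.
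\end{mainthm}

\begin{mainthm}[Duality theorem]\label{B}
If the dual leaves are intrinsically complete, then they form a singular Riemannian foliation.
\end{mainthm}

The condition $\F\neq\{M\}$ is implicit in \cite{W}, since the dual leaves of $\{M\}$ are points. We do not assume that $M$ is compact, or that the leaves of either foliation are closed or of constant dimension.

\subsection*{Earlier proofs}
Wilking's proof has two halves; see also the account in \cite[Chapter 1]{GW}. The first half shows that the normal spaces of the dual leaves are parallel along horizontal geodesics. It rests on a splitting theorem for self-adjoint families of Jacobi fields, which Wilking derives from his transversal Jacobi equation. Verdiani and Ziller \cite{VZ} found a more direct proof of that splitting theorem. For a Lagrange tensor $A$, they determine when $(A^*)^{-1}v$ extends across the singularities of $A$, and they show that its reciprocal length is concave. Speran\c{c}a \cite{S} studied related ``dual holonomy fields'' for regular foliations.

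The second half is Steps 1--3 of \cite[\S3]{W}. It moves horizontal geodesics between dual leaves by means of local quotients and the equality case of Rauch's second theorem. It then exhibits singular dual leaves as images of submersions, and approximates pieces of them by pieces of regular dual leaves in the Hausdorff distance.

The simplest earlier proof I know is Wilking's, with the splitting theorem proved as in \cite{VZ}. I know of no earlier simplification of the second half.

\subsection*{What is new}
The theorems are Wilking's. The contribution here is the proof, which makes three changes.
\begin{enumerate}
\item Normal vectors to dual leaves are realized as \emph{gradients of functions constant on slices} (Lemma~\ref{parallel}). These gradients are smooth across singular leaves by construction, and the concavity computation of \cite{VZ} applies to them directly. Self-adjoint families, the analysis of their singularities and the splitting theorem all drop out.
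\item Flat strips are \emph{written down explicitly}, starting from a geodesic normal to the dual leaves (Lemma~\ref{slide}). This needs no comparison theorem and no quotient, and it works at the singular points of both foliations.
\item Property (ii) for the dual leaves is obtained by \emph{sliding one broken geodesic} (Section~\ref{end}). This replaces the submersions onto singular dual leaves and the Hausdorff approximation.
\end{enumerate}
From \cite{W} I keep the vector fields that generate the dual leaves, and the idea of following shortest geodesics from a dual leaf of maximal dimension. Lemmas~\ref{orbits} and~\ref{closure} prove in full two facts that the original argument also needs and treats in a sentence or two.

No result of \cite{W}, \cite{VZ} or \cite{S} is assumed. We use the orbit theorem stated below and textbook facts: the Gauss lemma, the Riccati equation of a distance function, and the relation between focal points and the index form \cite[Chapter 11]{BC}. Wilking's conjecture that dual leaves are always complete is not addressed; see \cite[Theorem 3]{W} and \cite{SS} for known cases.

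\section{Dual leaves as orbits}

Write $\gamma_v(s)=\exp(sv)$. A \emph{plaque} of an injectively immersed submanifold is a relatively compact open coordinate ball $P$ in it. For small $\varepsilon$, the exponential map sends the normal vectors to $P$ of length $<\varepsilon$ diffeomorphically onto an open set, a \emph{tube}. The images of the fibres are the \emph{slices}. The function $\rho(\exp v)=|v|$ on the tube equals $d(\cdot,P)$ near each point of $P$. Its square is smooth, and by the Gauss lemma
\begin{equation}\label{gauss}
\nabla\rho^2(\gamma_v(s))=2s\,\gamma_v'(s)\qquad (v\perp P,\ |sv|<\varepsilon).
\end{equation}
If $P$ is a plaque of a leaf of $\F$, then $\nabla\rho^2$ is horizontal by (ii). Hence \emph{a curve with vertical velocity stays in one leaf of $\F$}.

A \emph{slice field} is a smooth vector field that is compactly supported in the tube of a plaque of $\F$ and tangent to its slices. Let $\Gamma$ be the group generated by the flows of all slice fields, and put
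\[
\X=\{g_*X: g\in\Gamma,\ X\text{ a slice field}\},\quad
D_p=\operatorname{span}\{X(p):X\in\X\},\quad N_p=D_p^\perp .
\]
The flows of the fields in $\X$ belong to $\Gamma$. The following classical result holds for any family of complete vector fields in place of the slice fields \cite{Su,St}; see also \cite[\S3]{KMS}.

\begin{orbit}
Each orbit $L$ of $\Gamma$ is a connected injectively immersed submanifold with $T_pL=D_p$. A smooth map into $M$ with image in $L$ is smooth as a map into $L$.
\end{orbit}

In particular, if $X_1,\dots,X_m\in\X$ give a basis of $D_p$ and have flows $\phi^i$, then
\begin{equation}\label{chart}
a\longmapsto k_a(p),\qquad k_a=\phi^1_{a_1}\circ\dots\circ\phi^m_{a_m}\in\Gamma,
\end{equation}
parametrizes a plaque of the orbit for small $a\in\R^m$.

The set $N=\bigcup_pN_p$ is closed in $TM$, since it is defined by the equations $\ip{X,v}=0$, $X\in\X$. It consists of vertical vectors, since every horizontal vector is a value of a slice field. The group $\Gamma$ preserves $D$, so its action $g_\#=(dg^*)^{-1}$ on $TM$ preserves $N$.

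\begin{lem}\label{orbits}
The orbits of $\Gamma$ are the dual leaves.
\end{lem}

\begin{proof}
Two points of a slice are joined through its centre by a broken horizontal geodesic. So each orbit lies in a dual leaf. Conversely, we show that a smooth horizontal curve $\alpha$ through $p$ stays for a short time in a plaque $Q\ni p$ of the orbit of $p$.

By (i), choose compactly supported vertical fields whose values at $p$ form a basis of $N_p$. Let $\psi_u$ be the composition of their flows for times $u_1,\dots,u_l$. The map $(z,u)\mapsto\psi_u(z)$, $z\in Q$, is a diffeomorphism near $(p,0)$. So we may regard the $u_i$ as functions near $p$, with $Q=\{u=0\}$. Along $Q$ their gradients lie in $N$ and are therefore vertical. Since $\psi_u$ preserves the leaves of $\F$, the fields $Z_i(\psi_u(z))=d\psi_u(\nabla u_i(z))$ are vertical. They agree with $\nabla u_i$ on $Q$. Thus
\[
|(u_i\circ\alpha)'|=|\ip{\nabla u_i-Z_i,\alpha'}|\le \mathrm{const}\cdot|u\circ\alpha| ,
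\]
and Gronwall's inequality gives $u\circ\alpha=0$.
\end{proof}

\section{Parallel normal vectors and Theorem \ref{A}}

Let $\II$ denote the second fundamental form of the leaves of $\F$.

\begin{lem}\label{parallel}\leavevmode
\begin{enumerate}
\item[(a)] Parallel transport along horizontal geodesics preserves $N$.
\item[(b)] If $v\in N_p$ and $x\in T_pM$ is horizontal, then $R(v,x)x=R(x,v)v=0$ and $\II(v,\cdot)=0$.
\item[(c)] For $g\in\Gamma$, the map $g_\#\colon N_p\to N_{g(p)}$ is parallel transport along a broken horizontal geodesic. In particular, it is an isometry.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\colon\R\to M$ be a unit speed horizontal geodesic. Fix $t_0$ and a tube about a plaque $P$ of $\F$ through $p=c(t_0)$. Every $v\in N_p$ is tangent to $P$, so $v=\nabla f(p)$ for a smooth function $f$ on the tube that is constant on slices. If $g$ is a composition of flows of slice fields of this tube, then $f\circ g=f$, so
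\begin{equation}\label{equiv}
g_\#\nabla f=(\nabla f)\circ g .
\end{equation}
Such maps $g$ act transitively on each slice. Hence, for $t$ near $t_0$, the field $\xi(t)=\nabla f(c(t))$ lies in $N$, and $v\mapsto\xi(t)$ is an isomorphism $N_p\to N_{c(t)}$. We claim that
\begin{align}
\ip{\xi',w}&=\ip{\II(\xi,w),c'}\quad\text{for all vertical }w,\label{first}\\
\ip{\xi'',\xi}&=2|\xi'|^2+K,\qquad K:=\ip{R(\xi,c')c',\xi}\ge0.\label{second}
\end{align}

To prove \eqref{first}, extend $c'(t)$ to a local normal field $n$ along the leaf through $c(t)$ with $\ip{n,\nabla f}=0$. For $t\ne t_0$ take $n=\pm\nabla\rho$; for $t=t_0$ any normal field along $P$ will do. Differentiating in the direction $w$ gives $\Hess f(w,c')+\ip{\nabla_wn,\xi}=0$, which is \eqref{first}.

For $t\neq t_0$, the identity $\ip{n,\nabla f}=0$ holds on a neighbourhood of $c(t)$ in $M$. Differentiating it gives $\xi'=-S\xi$, where $S=\nabla n$ is symmetric and satisfies the Riccati equation $S'+S^2+R(\cdot,c')c'=0$. Hence $\xi''=2S^2\xi+R(\xi,c')c'$. This proves \eqref{second} for $t\ne t_0$, and by continuity for $t=t_0$.

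We now have, near every time, a frame $(\xi_j)$ of $N$ along $c$ consisting of such fields. If $\sum a_j(t)\xi_j$ also satisfies \eqref{first}, then $\sum a_j'\xi_j$ is both vertical and horizontal, so the $a_j$ are constant. Thus frames on overlapping intervals differ by constant matrices. Consequently each nonzero $\xi$ extends to a nowhere vanishing section of $N$ along all of $c$ that satisfies \eqref{first} and \eqref{second}. By \eqref{second},
\[
\Bigl(\frac1{|\xi|}\Bigr)''=-\frac{K}{|\xi|^3}-3\,\frac{|\xi|^2|\xi'|^2-\ip{\xi,\xi'}^2}{|\xi|^5}\le0 .
\]
A positive concave function on $\R$ is constant. Therefore $0=\frac12(|\xi|^2)''=3|\xi'|^2+K$, so $\xi'=0$ and $K=0$.

This proves (a). Part (b) follows from \eqref{first} and $K=0$, because the symmetric operators $R(\cdot,x)x$ and $R(\cdot,v)v$ are positive semidefinite. It suffices to prove (c) for the flow of one slice field, at a point of its tube. There it follows from \eqref{equiv}: the gradients above span $N$ along the slice, and they are parallel along its radii.
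\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A complete open leaf would be all of $M$, so there is a nonzero horizontal vector at every point. Since $\sec>0$, Lemma~\ref{parallel}(b) forces $N_p=0$ for all $p$. So all dual leaves are open, and by connectedness there is only one.
\end{proof}

\section{Sliding}

An \emph{$N$-segment} is a geodesic $\gamma\colon[0,1]\to M$, possibly constant, with $\gamma'(s)\in N$ for all $s$.

\begin{lem}\label{slide}
If $\gamma_v$ is an $N$-segment and $g\in\Gamma$, then $\gamma_{g_\#v}$ is an $N$-segment of the same length, and it ends on the same dual leaf as $\gamma_v$.
\end{lem}

\begin{proof}
By Lemma~\ref{parallel}(c), it suffices to prove this with $g_\#v$ replaced by the parallel transport of $v$ along a horizontal geodesic $t\mapsto\exp(tx)$. The segment $\gamma_v$ has vertical velocity, so it lies in a leaf of $\F$. Since $\II(\gamma_v',\cdot)=0$, the parallel field $x(s)$ along $\gamma_v$ with $x(0)=x$ stays horizontal. Put
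\[
\Phi(s,t)=\exp(t\,x(s)).
\]
Along the horizontal geodesic $\Phi(s,\cdot)$, the Jacobi field $\partial_s\Phi$ has initial value $\gamma_v'(s)\in N$ and initial derivative $0$. By Lemma~\ref{parallel}(a),(b), the parallel field with this initial value lies in $N$ and is a Jacobi field. So it equals $\partial_s\Phi$. Using (b) again,
\[
\nabla_t\nabla_s\partial_s\Phi=\nabla_s\nabla_t\partial_s\Phi+R(\partial_t\Phi,\partial_s\Phi)\partial_s\Phi=0 .
\]
As $\nabla_s\partial_s\Phi$ vanishes for $t=0$, it vanishes identically. Thus $\Phi(\cdot,t)$ is an $N$-segment whose initial vector is the parallel transport of $v$. Its end point moves along the horizontal geodesic $\Phi(1,\cdot)$.
\end{proof}

It follows that we can \emph{slide} an $N$-segment along any piecewise smooth path $\alpha$ in a dual leaf that starts at one of its ends. That end follows $\alpha$, the length does not change, and the other end traces a piecewise smooth path in its own dual leaf. Indeed, subdivide $\alpha$ into smooth pieces of the form $\alpha(t)=k_{a(t)}(p)$, as in \eqref{chart}. On a piece starting at time $t_0$, apply Lemma~\ref{slide} with $g=k_{a(t)}k_{a(t_0)}^{-1}$.

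\section{Dual leaves of maximal dimension}

Let $m$ be the maximal dimension of a dual leaf, and let $U$ be the union of the dual leaves of dimension $m$. Since $D$ is spanned by smooth vector fields, $U$ is open. Over $U$, both $D$ and $N$ are smooth bundles, and the dual leaves form an ordinary foliation.

\begin{lem}\label{regular}\leavevmode
\begin{enumerate}
\item[(a)] A geodesic in $U$ that is tangent to $N$ at one time is so at all times.
\item[(b)] Let $Q\subset U$ be a plaque of a dual leaf, and let $\gamma_v\colon[0,1]\to M$ be a shortest path from $Q$ to a point of $M$. Then $\gamma_v$ is an $N$-segment and $\gamma_v([0,1))\subset U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The closed submanifold $N|_U\subset TU$ is locally defined by $m$ independent equations $\ip{X,v}=0$ with $X\in\X$. The derivative of $\ip{X,v}$ along the geodesic flow is $\ip{\nabla_vX,v}$. If $\phi_t$ is the flow of $X$, this equals $-\frac12\frac{d}{dt}\big|_{t=0}|(\phi_t)_\#v|^2$, which vanishes on $N$ by Lemma~\ref{parallel}(c). So the geodesic flow is tangent to $N|_U$.

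(b) By the first variation formula, $v\in N$. Let $s\in(0,1]$ be maximal with $\gamma_v([0,s))\subset U$. By (a) and the closedness of $N$, $\gamma_{sv}$ is an $N$-segment. Suppose that $s<1$. A shortest path from $Q$ has no interior focal point, so the normal exponential map of $Q$ is nonsingular at $sv$. With $k_a$ as in \eqref{chart} for $p=\gamma_v(0)$, the map $a\mapsto\exp((k_a)_\#sv)$ is therefore an immersion near $0\in\R^m$. By Lemma~\ref{slide} its image lies in $L(\gamma_v(s))$. Hence $\gamma_v(s)\in U$, which contradicts the maximality of $s$.
\end{proof}

The next lemma is where completeness of dual leaves is used. Bars denote closures in $M$.

\begin{lem}\label{closure}
If a dual leaf $L\subset U$ is complete, then $\overline L\subset U$.
\end{lem}

\begin{proof}
Let $E\colon N|_L\to M$ be the normal exponential map, and fix $p\in L$. Choose $r>0$ such that every $v\in N_p$ with $|v|<r$ is a regular point of $E$ and has $E(v)\in U$. Every vector in $\Omega=\{w\in N|_L:|w|<r\}$ has the form $w=g_\#v$ for such a $v$. By Lemmas~\ref{regular}(a) and~\ref{slide}, $\gamma_w$ is an $N$-segment and $E(w)\in U$.

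We claim that $w$ is also a regular point of $E$. Sliding the end point of $\gamma_w$ shows that the image of $dE_w$ contains $D_{E(w)}$. So it suffices to show that $E$ is transverse to $D$ at $w$. Scaling all flow times in $g$ gives a smooth isotopy $g_t\in\Gamma$ from the identity to $g$. By Lemma~\ref{slide}, the homotopy $E_t=E\circ(g_t)_\#\colon\Omega\to U$ moves each point within a dual leaf. Its composition with a local submersion defining the foliation of $U$ is thus locally independent of $t$. Hence the transversality of $E_t$ to $D$ at $v$ passes from $t=0$ to $t=1$. This proves the claim.

So $L$ has no focal points along normal geodesics of length $b<r$, and their index forms are nonnegative. Let $e$ and $n$ be unit tangent and normal vectors at a point of $L$, and let $e(s)$ be the parallel extension of $e$ along $\gamma_n$. Since $\sec\ge0$, the index form of the field $(1-s/b)e(s)$ is at most $1/b-\ip{\II^L(e,e),n}$, where $\II^L$ is the second fundamental form of $L$. Therefore $|\II^L(e,e)|\le1/r$.

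Now let $q\in\overline L$ and $h=\frac12d(q,\cdot)^2$. Choose $0<\delta<r/4$ such that $h$ is smooth with $\Hess h\ge\frac34$ on $B_\delta(q)$. On $L\cap B_\delta(q)$ we then have
\[
\Hess(h|_L)(e,e)=\Hess h(e,e)+\ip{\nabla h,\II^L(e,e)}\ge\tfrac12 .
\]
A negative gradient curve of $h|_L$ that starts in $B_\delta(q)$ stays there, and its speed decays at least like $\exp(-t/2)$. So it has finite length. As $L$ is complete, it exists for all $t\ge0$ and converges in $L$ to a critical point $z\in B_\delta(q)$ of $h|_L$. Then $-\nabla h(z)\in\Omega$, and $q=E(-\nabla h(z))\in U$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{end}

The dual leaves are complete by assumption, and they satisfy (i) by Lemma~\ref{orbits}. It remains to prove (ii).

First, $U$ is dense. Take a dual leaf $L\subset U$. Its closure is $\Gamma$-invariant, hence a union of dual leaves, and it lies in $U$ by Lemma~\ref{closure}. By Lemma~\ref{regular}(b), a shortest path from $\overline L$ to any point of $M$ lies in $U$, except possibly for its end point.

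Now fix any $o\in M$ and a plaque $P\ni o$ of $L(o)$, and let $\rho=d(\cdot,P)$. Choose $\varepsilon>0$ so small that $B_{5\varepsilon}(o)$ misses the compact set $\overline P\setminus P$, and that on $B_\varepsilon(o)$ the function $\rho$ agrees with the radial function of a tube about $P$. We claim that
\begin{equation}\label{goal}
\nabla\rho^2(y)\in N_y\qquad\text{for all }y\in B_\varepsilon(o).
\end{equation}
Since $N$ is closed and $U$ is dense, we may assume $y\in U$. Let $q\in P$ be the point nearest to $y$. Let $C$ be the component of $y$ in $L(y)\cap B_\varepsilon(q)$, in the topology of $L(y)$. We will show that $\rho|_C$ has a maximum at $y$, which gives \eqref{goal}.

Choose a point $p\in\overline C$ nearest to $q$. Then $d(p,q)\le\rho(y)<\varepsilon$, and $p\in U$ by Lemma~\ref{closure}. We join $C$ to $q$ by two $N$-segments that meet at $p$.

\emph{From $C$ to $p$.} Take a foliation chart about $p$ inside $U\cap B_\varepsilon(q)$. For small $\delta\in(0,\varepsilon)$, the disc $\{\exp v:v\in N_p,\ |v|<\delta\}$ lies in this chart and is transverse to $D$ at $p$. It meets every local leaf of the chart that passes close enough to $p$. So it contains a point $z\in C$. By Lemma~\ref{regular}(a), the radius from $z$ to $p$ is an $N$-segment, of length $<\delta$.

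\emph{From $p$ to $q$.} For small $a$, the maps $k_a$ of \eqref{chart} send all points of $C$ near $p$ into $C$. By continuity, $\overline C$ contains a plaque of $L(p)$ about $p$. A shortest path from $p$ to $q$ is a shortest path from this plaque to $q$. By Lemma~\ref{regular}(b) it is an $N$-segment, of length $\le\rho(y)$.

Let $y'\in C$ be arbitrary. Slide the first segment along a smooth path in $C$ from $z$ to $y'$. Its other end traces a path in $L(p)$; slide the second segment along that path. The far end of the second segment then traces a path in $L(o)$ that starts at $q\in P$. Since $C\subset B_{3\varepsilon}(o)$ and the two segments have total length $<2\varepsilon$, this path stays in $B_{5\varepsilon}(o)$. It therefore stays in $P$, and so
\[
\rho(y')\le\delta+\rho(y).
\]
Letting $\delta\to0$ shows that $\rho|_C$ has a maximum at $y$. This proves \eqref{goal}.

By \eqref{gauss} and \eqref{goal}, if $v\in N_o$ then $\gamma_v'(s)\in N$ for all small $|s|$. Since $o$ was arbitrary, the set of times at which a geodesic is tangent to $N$ is open. It is also closed, because $N$ is closed. So a geodesic perpendicular to the dual leaves at one time is so at all times. \qed

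\end{document}
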